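\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Fires on trees, by counting forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\f{\mathcal{F}_n}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\t{{\bf t}_n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
On a uniform Cayley tree with $n$ vertices, let each edge be made fireproof at rate $1$ and ignited at rate $n^{-\alpha}$, a fire destroying all that it can reach without crossing a fireproof edge. Bertoin proved that the proportion of vertices which escape the fires has a phase transition at $\alpha=1/2$, and found its limit law at criticality. We give a short and self-contained proof. One counting identity shows that a fire in a forest with $k$ trees adds about $Z^2/k^2$ to the reciprocal of the number of unburnt vertices, where $Z$ is standard Gaussian, and it only remains to sum over the fires. A similar count yields Bertoin's theorem on the connectivity of the fireproof forest.
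\end{abstract}

\section{Introduction}

The following model of forest fires is due to Bertoin \cite{Be}. Let $\t$ be chosen uniformly among the $n^{n-2}$ trees on $[n]=\{1,\ldots,n\}$, and declare all its edges flammable. As long as it stays flammable, each edge is made fireproof at rate $1$ and is ignited at rate $r=n^{-\alpha}$, independently of the others; here $\alpha>0$ is fixed. An ignition burns at once the whole cluster of flammable edges in which it occurs. When no flammable edge is left, the vertices which touch no burnt edge are called fireproof. The main theorem of \cite{Be} states that their density tends to $1$ if $\alpha>1/2$ and to $0$ if $\alpha<1/2$, and has an explicit non-degenerate limit law if $\alpha=1/2$. A second theorem implies that they form a giant component if $\alpha>1/2$, but not if $\alpha=1/2$.

The proof in \cite{Be} is by moments. The $k$-th moment of the density is expressed through the number of random cuts that isolate $k$ vertices. The limit law of this number is deduced from the work of Haas and Miermont \cite{HM} on Markov branching trees, and the resulting moment problem is solved by means of the Aldous--Pitman fragmentation of the Brownian continuum random tree \cite{AP}. Two other approaches to the number of cuts are available. Addario-Berry, Broutin and Holmgren \cite{ABH} couple it, for planted trees, with the size of the subtree spanned by the root and $k$ random vertices, and Bertoin and Miermont \cite{BM} treat general Galton--Watson trees through their cut-trees. With either of them the moment problem remains to be solved. Marzouk \cite{Ma} has since refined the theorem in each of the three regimes, using a different argument for each.

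Here we do not isolate vertices, and we compute no moment of the density. We follow the fires in the order in which they occur and record the {\it reciprocal} of the number of unburnt vertices. A fire which breaks out among $k$ trees increases this reciprocal by about $Z^2/k^2$, with $Z$ standard Gaussian, whatever the number of vertices, provided that the latter is much larger than $k$. At the $i$-th fire there are about $\Gamma_i/r$ trees, where the $\Gamma_i$ are the points of a standard Poisson process. For $1/n\ll r\ll1$, the number $I_n$ of fireproof vertices should therefore satisfy
$$\frac1{I_n}\approx\frac1n+r^2\sum_{i\geq1}\frac{Z_i^2}{\Gamma_i^2}\,.$$
The series has the law of $Z^{-2}$, and the three regimes are read off by comparing $r^2$ with $1/n$. A single counting identity makes this rigorous, for it gives both the Gaussian limit and the bound needed to truncate the sum. Apart from it we use only textbook probability. No result on random trees is assumed, and neither a local limit theorem nor Stirling's formula is needed.

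Several ingredients come from earlier work. The double counting of forests, and the fact that a random cut preserves uniformity, are due to Pitman \cite{Pi}. In the continuum, Aldous and Pitman \cite{AP} showed that removing size-biased fragments adds independent squared Gaussians, suitably scaled, to the reciprocal of the remaining mass; Lemma \ref{L2}(ii) below is a discrete counterpart of this. Treating the first fires one by one and neglecting the later ones is Marzouk's strategy in the supercritical regime \cite{Ma}, where he adds up the burnt sizes. Passing to reciprocals makes it work in all three regimes. Finally, the series above is an instance of the representation of stable laws by LePage, Woodroofe and Zinn \cite{LWZ}.

Section 2 describes the effect of one cut and of one fire on a uniform forest. The theorem on the density is stated and proved in Section 3. Section 4, which is independent of Section 3, deals with connectivity.

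\section{Preliminaries on uniform random forests}

\subsection{Cutting an edge and burning a tree}

In this section, a forest is a graph on a finite set of labeled vertices whose components are rooted trees. Let $f(m,k)$ be the number of forests with $k$ trees on $m$ given vertices. Each has $m-k$ edges, and one chosen uniformly is called a uniform $(m,k)$-forest.

To {\it cut} an edge is to delete it, its endpoint farther from the root becoming a new root. A cut is undone by choosing a vertex and attaching to it the root of one of the other trees. Thus every forest with $k+1$ trees on $m$ vertices comes from exactly $km$ pairs (forest with $k$ trees, edge), and
\begin{equation}\label{E1}
f(m,k+1)=\frac1k\Big(1-\frac km\Big)f(m,k)\,,\qquad m,k\geq1\,.
\end{equation}
To {\it burn} a tree of a forest is to erase it, vertices included.

\begin{lemma}\label{L1}
Let $m>k$, and pick a uniform edge in a uniform $(m,k)$-forest.

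\noindent{\rm (i)} Cutting this edge produces a uniform $(m,k+1)$-forest.

\noindent{\rm (ii)} Burning the tree that contains it leaves a forest with $k-1$ trees which is uniform given its set of vertices.
\end{lemma}

\proof All pairs (forest, edge) are equally likely. In (i), each outcome arises from the same number $km$ of pairs. In (ii), once the burnt tree and its chosen edge are specified, each forest with $k-1$ trees on the other vertices arises from exactly one pair. \QED

\subsection{The effect of one fire}

For $m>k\geq2$, let $M\geq k-1$ be the number of vertices which remain in Lemma \ref{L1}(ii), and set
$$W(m,k)=\frac1M-\frac1m\geq 0\,.$$
Throughout, $Z$ is a standard Gaussian variable. We recall that for $q>0$,
$$\E\big(\e^{-qZ^2}\big)=(1+2q)^{-1/2}\qquad\hbox{and}\qquad\E\big(\e^{-q/Z^2}\big)=\e^{-\sqrt{2q}}\,.$$

\begin{lemma}\label{L2}
{\rm (i)} For all $m>k\geq2$, we have $\E(k^2W(m,k))\leq3$.

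\noindent{\rm (ii)} If $k\to\infty$ and $k/m\to0$, then $k^2W(m,k)$ converges in distribution to $Z^2$.
\end{lemma}

\proof Let $a(j)$ be the number of ways to choose $m-j$ of the $m$ vertices, a rooted tree on them, and an edge of that tree. For any $\ell\geq2$, there are $a(j)f(j,\ell-1)$ pairs (forest with $\ell$ trees, edge) in which $j$ vertices lie outside the tree containing the edge. Taking $\ell=k$ gives
$$\P(M=j)=\frac{a(j)f(j,k-1)}{(m-k)f(m,k)}\,.$$
Now take $k<\ell\leq m$. Since $f(j,\ell-1)$ vanishes whenever $f(j,k-1)$ does,
$$\E\left(\frac{f(M,\ell-1)}{f(M,k-1)}\right)=\frac{\sum_ja(j)f(j,\ell-1)}{(m-k)f(m,k)}=\frac{(m-\ell)f(m,\ell)}{(m-k)f(m,k)}\,.$$
Expanding the two ratios by means of \eqref{E1}, we arrive at the key identity
\begin{equation}\label{E2}
\E\left(\prod_{i=k}^{\ell-1}\Big(1-\frac{i-1}M\Big)\right)=\frac{k-1}{\ell-1}\,\prod_{i=k}^{\ell-1}\Big(1-\frac{i+1}m\Big)\,.
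\end{equation}

(i) Write $W=W(m,k)$. For $\ell=k+1$, the identity \eqref{E2} reduces to
$$\E(W)=\frac1{k(k-1)}+\frac1{km}\leq\frac3{k^2}\,.$$

(ii) Fix $q>0$ and take $\ell=\lceil k\sqrt{1+2q}\,\rceil$; we may assume that $\ell\leq m/2$. Dividing \eqref{E2} by the product on its right side gives $\E(\Pi)=(k-1)/(\ell-1)$, where
$$\Pi=\prod_{i=k}^{\ell-1}(1-x_i)\,,\qquad x_i=\frac{(i-1)W-2/m}{1-(i+1)/m}\,.$$
If $M<\ell-1$, the factor with $i=M+1$ vanishes. Otherwise all the factors lie in $(0,1+4/m]$. Hence $0\leq\Pi\leq\e^2$.

Fix $A>0$. Uniformly on the event $\{k^2W\leq A\}$, we have $x_i=O(1/k)$ and, because $\sum_{i=k}^{\ell-1}(i-1)\sim qk^2$ and $k/m\to0$,
$$\ln\Pi=-\sum_{i=k}^{\ell-1}x_i+O(1/k)=-qk^2W+o(1)\,.$$
By (i), this event has probability at least $1-3/A$. So the bounded variable $\Pi-\exp(-qk^2W)$ tends to $0$ in probability, and
$$\lim\E\big(\exp(-qk^2W)\big)=\lim\frac{k-1}{\ell-1}=(1+2q)^{-1/2}\,,$$
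which is the Laplace transform of $Z^2$. \QED

\section{Limit law of the density}

Recall that $I_n$ counts the fireproof vertices of $\t$ for the ignition rate $r=n^{-\alpha}$, and put $D_n=I_n/n$. The following is Theorem 1 of \cite{Be}.

\begin{theorem}\label{T1}
Let $n\to\infty$.

\noindent{\rm (i)} If $\alpha>1/2$, then $D_n\to1$ in probability.

\noindent{\rm (ii)} If $\alpha=1/2$, then $D_n$ converges in distribution to $Z^2/(1+Z^2)$, whose density is
$$\frac1{\sqrt{2\pi x(1-x)^3}}\exp\left(-\frac x{2(1-x)}\right),\qquad0<x<1\,.$$

\noindent{\rm (iii)} If $\alpha<1/2$, then $D_n\to0$ in probability.
\end{theorem}

\proof With the convention $1/0=\infty$, write
\begin{equation}\label{E3}
D_n=\frac1{1+nr^2S_n}\,,\qquad\hbox{where}\quad S_n=\frac1{r^2}\Big(\frac1{I_n}-\frac1n\Big)\,.
\end{equation}
Root $\t$ at a uniform vertex, and watch the forest made of the flammable edges and of the vertices not yet reached by a fire. It starts as a uniform $(n,1)$-forest. At each step, a uniform edge is picked and an independent coin is tossed. With probability $1/(1+r)$ the edge is cut, and otherwise its tree is burnt. The process stops when there is no edge left, and the $I_n$ remaining vertices are the fireproof ones.

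We toss all the coins in advance. Let $0=\Gamma_0<\Gamma_1<\cdots$ have i.i.d. standard exponential increments. The variables $G_i=\lfloor(\Gamma_i-\Gamma_{i-1})/\ln(1+r)\rfloor$ are independent with $\P(G_i\geq j)=(1+r)^{-j}$, so we may take $G_i$ as the number of cuts scheduled between the $(i-1)$-th and the $i$-th fire. A cut adds one tree and a fire removes one. Hence the $i$-th fire, if it takes place, occurs in a forest with
$$K_i=2-i+G_1+\cdots+G_i$$
trees.

We first work conditionally on $\Gamma=(\Gamma_i)$, with expectation $\E_\Gamma$, so that the $K_i$ are deterministic. By the law of large numbers we may suppose that $\gamma=\inf_{i\geq1}\Gamma_i/i>0$. Clearly $rK_i\to\Gamma_i$ for each $i$. Moreover, as soon as $n$ is so large that $4r\leq\gamma$,
$$K_i\geq2-2i+\frac{\Gamma_i}r\geq2+\frac{\Gamma_i}{2r}\qquad\hbox{for all }i\geq1\,.$$

Let $M_0=n$ and let $M_i$ be the number of vertices left after the $i$-th fire, with $M_i=M_{i-1}$ if the process stops before that fire. Then
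$$S_n=\sum_{i\geq1}X_i\,,\qquad\hbox{where}\quad X_i=\frac1{r^2}\Big(\frac1{M_i}-\frac1{M_{i-1}}\Big)\,.$$
The $i$-th fire takes place exactly when $M_{j-1}>K_j$ for all $j\leq i$. By Lemma \ref{L1}, the forest stays uniform given its successive sets of vertices. So, given $M_0,\ldots,M_{i-1}$, the variable $X_i$ has the law of $r^{-2}W(M_{i-1},K_i)$ if the $i$-th fire takes place, and is zero otherwise. Lemma \ref{L2}(i) yields
\begin{equation}\label{E4}
\E_\Gamma(X_i)\leq\frac3{(rK_i)^2}\leq\frac{12}{\gamma^2i^2}\,,\qquad i\geq1\,.
\end{equation}
In particular $\E_\Gamma(S_n)$ stays bounded as $n\to\infty$. If $\alpha>1/2$, then $nr^2\to0$, and \eqref{E3} shows that $D_n\to1$ in probability, conditionally on $\Gamma$ and therefore unconditionally. This is (i).

Suppose from now on that $nr\to\infty$, as is the case in (ii) and (iii). For each fixed $i$, still conditionally on $\Gamma$,
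$$\frac{K_i}{M_{i-1}}\leq\frac{K_i}{I_n}=rK_i\Big(\frac1{nr}+rS_n\Big)\longrightarrow0\qquad\hbox{in probability.}$$
Thus the $i$-th fire takes place with probability tending to $1$. Since $K_i\sim\Gamma_i/r\to\infty$, Lemma \ref{L2}(ii) shows that for every $q>0$,
$$\E_\Gamma\big(\e^{-qX_i}\mid M_0,\ldots,M_{i-1}\big)\longrightarrow(1+2q/\Gamma_i^2)^{-1/2}\qquad\hbox{in probability.}$$
These limits are deterministic, so successive conditioning gives, for each $j$,
$$\lim_{n\to\infty}\E_\Gamma\big(\e^{-q(X_1+\cdots+X_j)}\big)=\prod_{i=1}^j(1+2q/\Gamma_i^2)^{-1/2}\,.$$
By \eqref{E4}, replacing $X_1+\cdots+X_j$ by $S_n$ changes the expectation by at most $12q/(\gamma^2j)$. We let $j\to\infty$ and then average over $\Gamma$ by dominated convergence, to get
$$\lim_{n\to\infty}\E\big(\e^{-qS_n}\big)=\E\left(\prod_{i\geq1}(1+2q/\Gamma_i^2)^{-1/2}\right).$$
The $\Gamma_i$ are the points of a Poisson process with unit intensity on $(0,\infty)$. By the exponential formula, the right side equals
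$$\exp\left(-\int_0^\infty\Big(1-\frac t{\sqrt{t^2+2q}}\Big)\d t\right)=\exp\left(-\Big[t-\sqrt{t^2+2q}\,\Big]_0^\infty\right)=\e^{-\sqrt{2q}}\,.$$
We have proved that
\begin{equation}\label{E5}
\frac1{r^2}\Big(\frac1{I_n}-\frac1n\Big)\longrightarrow\frac1{Z^2}\qquad\hbox{in distribution.}
\end{equation}

Now return to \eqref{E3}. If $\alpha<1/2$, then $nr^2\to\infty$, and (iii) follows because $Z^{-2}>0$. If $\alpha=1/2$, then $nr^2=1$ and $D_n$ converges in distribution to $Z^2/(1+Z^2)$. The formula in (ii) results from the change of variables $y=x/(1-x)$ in the law $(2\pi y)^{-1/2}\e^{-y/2}\,\d y$ of $Z^2$. \QED

\noindent{\bf Remark.} The proof of \eqref{E5} applies to any rate $r=r(n)$ with $r\to0$ and $nr\to\infty$. For $r\sim a/\sqrt n$ it gives $D_n\to Z^2/(a^2+Z^2)$ in distribution, the extension noted in \cite{Be}. For such rates, \eqref{E5} also contains the two off-critical limit theorems of Marzouk \cite{Ma}. If $nr^2\to\infty$, then $r^2I_n\to Z^2$, and if $nr^2\to0$, then $(n-I_n)/(nr)^2=D_nS_n\to Z^{-2}$, both in distribution.

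\section{Connectivity of the fireproof forest}

Let $\f$ be the subgraph of $\t$ induced by the fireproof vertices, and let $U,U'$ be uniform in $[n]$, independent of each other and of everything else. The next two statements are Theorem 2 and Corollary 1 of \cite{Be}.

\begin{theorem}\label{T2}
Let $\pi_n$ be the probability that some component of $\f$ contains both $U$ and $U'$. Then $\pi_n\to1$ if $\alpha>1/2$, and $\pi_n\to0$ if $\alpha=1/2$.
\end{theorem}

\begin{corollary}\label{C1}
Let $L_n$ be the size of the largest component of $\f$. Then $L_n/n$ converges in probability to $1$ if $\alpha>1/2$, and to $0$ if $\alpha=1/2$.
\end{corollary}

\proof As in \cite{Be}, conditioning on $\f$ gives $\E((L_n/n)^2)\leq\pi_n\leq\E(L_n/n)$. \QED

To prove Theorem \ref{T2} we keep Bertoin's decomposition of $\t$ along the path from $U$ to $U'$. His estimates on conditioned sums are replaced by the exact solution of the model at one particular rate, together with a first moment bound in the manner of Janson's records \cite{Ja}.

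Give each edge $e$ independent exponential clocks $\xi_e$ and $\eta_e$, with rates $1$ and $r$. They respectively fireproof and ignite $e$, if it is still flammable when they ring. Then a vertex $v$ is reached by a fire if and only if
\begin{equation}\label{E6}
\eta_e<\min\{\xi_{e'}:e'\in[v,e]\}\quad\hbox{for some edge $e$ in the tree of $v$,}
\end{equation}
where $[v,e]$ is the path which starts at $v$ and has $e$ as its last edge. Indeed, a fire started at $e$ can reach $v$ only if this path is flammable at time $\eta_e$. Conversely, under \eqref{E6}, by time $\eta_e$ the edge $e$ has burnt and no edge of the path is fireproof, so the first fire to burn an edge of the path burns all of it.

We shall also use Cayley's formula
$$g(n,k)=f(n,k)\Big/\binom nk=kn^{n-k-1}$$
for the number of forests on $[n]$ with $k$ prescribed roots. It follows from \eqref{E1} and $f(n,n)=1$.

\begin{lemma}\label{L3}
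Run the dynamics with ignition rate $r>0$ on a uniform forest on $[n]$ with $k$ prescribed roots, and let $u_{n,k}(r)$ be the probability that no fire reaches a root. Then
$$u_{n,k}(1/k)=k/n\,,$$
and for every $r>0$,
$$\exp\Big(-r\big(k\ln\sqrt n+k+2\sqrt n\,\big)\Big)\leq u_{n,k}(r)\leq(k/n)^{\min(1,rk)}\,.$$
\end{lemma}

\proof We prove the equality by induction on $n$, the case $n=k$ being trivial. For $n>k$, cut a uniform edge, and let $N<n$ be the number of vertices still connected to the prescribed roots. There are $(n-k)g(n,k)$ pairs (forest, edge) and $(n-k)g(n,k+1)$ possible outcomes. Each outcome arises from exactly $N$ pairs, since the detached tree can be grafted back on any of these $N$ vertices. Hence
$$\E(1/N)=\frac{g(n,k+1)}{g(n,k)}=\frac{k+1}{kn}\,,$$
and, given the set of these $N$ vertices, the forest that they carry is uniform with the prescribed roots. When $r=1/k$, the first event is a cut with probability $k/(k+1)$; otherwise it is a fire, which reaches a root. The induction hypothesis gives
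$$u_{n,k}(1/k)=\frac k{k+1}\,\E(k/N)=\frac kn\,.$$

Next, let $T_e$ be the smallest $\xi$-clock on the path from the root to $e$, the edge $e$ included, and set $Y=\sum_eT_e$. By \eqref{E6}, $u_{n,k}(r)=\E(\e^{-rY})$. The upper bound follows from the equality just proved, by monotonicity if $rk\geq1$ and by Jensen's inequality if $rk<1$.

For the lower bound, let $\nu_h$ be the mean number of vertices at height $h\geq1$, so that $\E(Y)=\sum_h\nu_h/h$. There are at most $kn^h$ possible paths with $h$ edges starting from a root. Each lies in $g(n,k+h)$ forests, as one sees by deleting its edges. Therefore
$$\nu_h\leq kn^h\,\frac{g(n,k+h)}{g(n,k)}=k+h\,.$$
Using this for $h\leq\sqrt n$, and $\sum_h\nu_h\leq n$ for the other terms, we get $\E(Y)\leq k(1+\ln\sqrt n)+2\sqrt n$. Finally $u_{n,k}(r)\geq\exp(-r\E(Y))$, again by Jensen's inequality. \QED

\noindent{\bf Proof of Theorem \ref{T2}:}\hskip10pt
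Let $\kappa$ be the number of vertices on the path from $U$ to $U'$. Given this path, the other edges of $\t$ form a uniform forest rooted at its $\kappa$ vertices. Now $U$ and $U'$ lie in one component of $\f$ exactly when no fire reaches any of these vertices. By \eqref{E6}, this means that $\xi_e<\eta_e$ for the $\kappa-1$ edges of the path, and that no fire reaches a root when the dynamics is run on the forest alone. These two conditions involve different clocks, so
\begin{equation}\label{E7}
\pi_n=\E\big((1+r)^{1-\kappa}\,u_{n,\kappa}(r)\big)\,.
\end{equation}

The law of $\kappa$ is classical \cite{MM}. Among the $n^n$ triples $(\t,U,U')$, exactly $n(n-1)\cdots(n-k+1)\,g(n,k)$ have $\kappa=k$, and a telescoping sum gives
$$\P(\kappa\geq k)=\prod_{i=1}^{k-1}(1-i/n)\,.$$
Thus $\kappa/\sqrt n$ converges in distribution to a variable $R$ with $\P(R>x)=\e^{-x^2/2}$ for $x\geq0$.

If $\alpha>1/2$, then $r\sqrt n\ln n\to0$, and the lower bound of Lemma \ref{L3} shows that the integrand in \eqref{E7} tends to $1$ in probability. If $\alpha=1/2$, then $r\kappa$ converges in distribution to $R>0$ while $\kappa/n\to0$ in probability, and the upper bound shows that the integrand tends to $0$ in probability. Bounded convergence completes the proof. \QED

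\noindent{\bf Remark.} The two bounds of Lemma \ref{L3} locate the transition more precisely. If $r\sqrt n\ln n\to c\in(0,\infty)$, then for $k=\kappa$ both converge in distribution to $\e^{-cR/2}$, and \eqref{E7} yields $\pi_n\to\E(\e^{-cR/2})$.

\end{document}
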